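\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\fin}{\mathrm{fin}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\GO}{GO}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{\large A Rankin--Selberg proof of genericity and multiplicity one\\
for paramodular forms of genus two}
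\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
R\"osner and Weissauer proved that a paramodular cuspidal representation of
$\GSp(4,\A_\Q)$ with discrete series at infinity is generic at every finite place,
unless it is CAP. They assumed odd level and a hypothesis on central $L$-values.
We give a short proof without either assumption, by counting poles in one
Rankin--Selberg identity. It uses no ramified $L$-factors, no classification of
$p$-adic representations and no Arthur packets. Multiplicity one and strong
multiplicity one follow.
\end{abstract}

\section{Introduction}
Multiplicity one holds for $\GL(2)$ because a cusp form is recovered from its Whittaker
coefficients. On $\GSp(4)$ these coefficients can all vanish, and cuspidal
representations that agree almost everywhere need not be isomorphic. The local newform
theory of Roberts and Schmidt \cite{RS} suggests that a paramodular vector should remove
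both defects at the finite places. R\"osner and Weissauer \cite{RW} confirmed this for odd
level, assuming that certain twisted spinor $L$-functions do not vanish on the critical line.
We prove their Theorems 4.5, 5.2 and 5.3 without these assumptions.

\begin{theorem}\label{thm:intro}
Let $\Pi$ be a paramodular cuspidal automorphic irreducible representation of
$\GSp(4,\A_\Q)$ with $\Pi_\infty$ in the discrete series.
\begin{enumerate}
\item[i)] If $\Pi$ is not CAP, then $\Pi_p$ is generic for every prime $p$.
\item[ii)] $\Pi$ has multiplicity one in the cuspidal spectrum.
\item[iii)] Among such representations, $\Pi$ is determined by almost all of its local
components and by the type, holomorphic or generic, of $\Pi_\infty$.
\end{enumerate}
\end{theorem}

The idea is to work with the degree five $L$-function at the edge $s=1$, where non-vanishing
is known. Suppose a cusp form on $\Sp(4)$ has no Whittaker coefficients. Then its theta lift
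$\Theta$ to $\Or(4,4)$ is cuspidal, and the integral of $|\Theta|^2$ against an Eisenstein
series unfolds to
\[
L^S(\pi,s)\,\zeta^S(s)\,\zeta^S(s-1)\prod_{v\in S}Z_v(s),
\]
up to a factor without zero or pole at $s=1$. A vector fixed by a maximal compact subgroup
of a long root $\SL(2)$ makes $Z_v(s)$ at least as large as $\zeta_v(s-1)$. Paramodular
vectors are of this kind, and the generic discrete series contains such a vector too.
The product then has a double pole unless $L^S(\pi,1)=0$. But the Eisenstein series has only
a simple pole.

Like \cite{RW}, we start from two earlier theorems of Weissauer, recalled in
Prop.~\ref{prop:W}. They come from the topological trace formula and give no information
on the shape of the ramified components. The step from there to the ramified places is the
subject of \cite{RW}, and it is proved here in full. We quote for it only general facts:
decay of matrix coefficients, spherical transforms, the tower property of theta lifts, and
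the simplicity of the poles of a Siegel Eisenstein series.

The unconditional statement is known by another route. Schmidt \cite{Sch18,Sch20} obtained
such results for trivial central character from Arthur's classification \cite{Art}, a
determination of the local packets, and the tables of \cite{RS}. Gee and Ta\"ibi \cite{GT}
extended the classification to all central characters. That route rests on the stable twisted
trace formula, for whose last ingredient see the preprint \cite{HD}.

The closest precedent for our argument is a theorem of Kudla, Rallis and Soudry
\cite[Thm.\,8.1]{KRS}: an everywhere locally generic cuspidal representation with
$L^S(\pi,1)\neq0$ is globally generic. Their proof uses a second term identity of the
Siegel--Weil formula. Gan, Qiu and Takeda \cite{GQT} proved that identity in general, and
their non-vanishing criterion for theta lifts would be another way to approach
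Prop.~\ref{prop:order}. The idea of counting poles one step higher in a theta tower is due to
B\"ocherer and Schulze-Pillot \cite{BSP}. It was developed by Roberts \cite{Rob} and by
Takeda \cite{Tak}, who needs a bound on the local exponents and a non-zero local theta lift at
each place. Our integral is the doubling integral \cite{GPSR}, written as in the regularized
theta integral of Kudla and Rallis \cite{KR94}. What we add is that for non-generic forms it
unfolds directly to a positive expression, and that positivity reduces the local question to
$\SL(2)$. No Siegel--Weil formula or local theta correspondence is then needed for part~i).

\section{Preliminaries}
Write $\A=\A_\Q$ and $[Y]=Y(\Q)\backslash Y(\A)$ for a group $Y$ over $\Q$. The groups
$\GSp(4)$ and $G=G_2=\Sp(4)$ are taken with respect to $J=\diag(j,j)$, where
$j=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Put
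\[
G_1=\{\diag(1_2,h): h\in\SL(2)\}\subset G .
\]
Let $K_p=G(\Z_p)$ and $K_\infty=G(\R)\cap\Or(4)$, and let $C_v=K_v\cap G_1(\Q_v)$. Thus $C_v$ is
$\SL(2,\Z_p)$ or $\SO(2)$.

The paramodular group $K(N)$ is the stabilizer in $\GSp(4,\A_\fin)$ of the lattice
$\hat\Z\oplus N\hat\Z\oplus\hat\Z\oplus\hat\Z$. It contains every $C_p$, and its similitudes fill
$\hat\Z^\times$. A representation is \emph{paramodular} if it has a non-zero vector fixed by some
$K(N)$.

Cuspidal representations are irreducible and, after a twist, unitary. Two of them are
\emph{weakly equivalent} if almost all local components agree. One is \emph{CAP} if it is weakly
equivalent to a constituent of a representation induced from a cuspidal representation of a proper
Levi subgroup. A realization in the space of cusp forms is \emph{globally generic} if the Whittaker
coefficient is non-zero on it. In that case all local components are generic. Throughout,
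$L^S(\cdot,s)$ is the partial $L$-function of degree five. It is meromorphic \cite{GPSR}.

The discrete series of $\GSp(4,\R)$ falls into packets $\{\Pi^H_\infty,\Pi^W_\infty\}$, with
$\Pi_\infty^H$ holomorphic and $\Pi_\infty^W$ generic. The latter contains a $\mathrm U(2)$-type of
highest weight $(l_1+1,-l_2)$ with $l_1>l_2>0$. This type has the weight $(l_1+1-l_2,0)$, so
$\Pi^W_\infty$ has a non-zero $C_\infty$-fixed vector. For a cuspidal representation $\pi$ of $G(\A)$ put
\[
e(\pi)=\#\{v:\ \pi_v\text{ has no non-zero $C_v$-fixed vector}\}.
\]

For $0\ne w\in\Q^4$ let $U_w\subset G$ be the group of transvections $x\mapsto x+t(w^tJx)w$.
Following Piatetski-Shapiro \cite{PS79}, call a cusp form $\phi$ \emph{hypercuspidal} if
$\int_{[U_w]}\phi(zg)\,dz=0$ for all $g$ and $w$. The groups $U_w$ are conjugate under $G(\Q)$, so it
suffices to test one $w$.

\begin{lemma}\label{lem:restrict}
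Suppose a paramodular cuspidal representation $\Pi$ of $\GSp(4,\A)$ has a realization that is not
globally generic. Then there is an irreducible space $\pi$ of hypercuspidal forms on $G(\A)$ with
$L^S(\pi,s)=L^S(\Pi,s)$ for large $S$ and $e(\pi)\le1$. If $\Pi_\infty=\Pi_\infty^W$, we can take
$e(\pi)=0$.
\end{lemma}
\begin{proof}
Let $\phi$ lie in this realization. For $w=(1,0,0,0)^t$, the group $U_w$ is the center of the unipotent
radical $U$ of the Klingen parabolic. Expand $\int_{[U_w]}\phi(zg)\,dz$ along $U/U_w$. The constant term
vanishes by cuspidality. Every other character of $[U/U_w]$ is fixed by a one-dimensional unipotent
subgroup of $G_1$, and we expand further along that subgroup. The new constant term factors through a
constant term along a Siegel parabolic. The remaining terms are translates of Whittaker coefficients.
So all terms vanish and $\phi$ is hypercuspidal.

Now take $\phi\neq0$ fixed by $K(N)$, and also by $C_\infty$ if $\Pi_\infty=\Pi_\infty^W$. Its restriction
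to $G(\A)$ is non-zero, because $\GSp(4,\A)=\GSp(4,\Q)\,G(\A)\,\R_{>0}\,K(N)$. The translates of this
restriction span a closed subspace of $L^2_{\mathrm{cusp}}([G])$. It is hypercuspidal, since this
condition means orthogonality to the series $\sum_{U_w(\Q)\backslash G(\Q)}f(\gamma g)$ with
$f\in C_c(U_w(\A)\backslash G(\A))$. Let $\pi$ be an irreducible summand. The projection of $\phi$ to
$\pi$ is non-zero. It retains the invariance of $\phi$ and its Hecke eigenvalues for $G$.
\end{proof}

Let $\psi$ be the standard character of $\Q\backslash\A$. The Weil representation $\omega$ of
$G\times\Or(r,r)$ acts on the Schwartz space $\Sch(M_{4\times r}(\A))$, with
$\omega(g)\Phi(X)=\Phi(g^{-1}X)$ for $g\in G(\A)$. Put $H=\Or(4,4)$. Its Siegel parabolic $P$ consists of
the elements $n(b)m(a)$, with $a\in\GL(4)$ and $b$ alternating, and has modulus $|\det a|^3$. We have
\begin{equation}\label{eq:weil}
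\omega(m(a))\Phi(X)=|\det a|^2\Phi(Xa),\qquad
\omega(n(b))\Phi(X)=\psi\bigl(\tfrac12\tr(b\,X^tJX)\bigr)\Phi(X).
\end{equation}
Let $K^H=\prod_vK^H_v$ be the standard maximal compact subgroup of $H(\A)$.

\section{Poles of local zeta integrals}
Fix a place $v$ and write $G_n$ for $G_n(\Q_v)$, $n=1,2$. Put $\zeta_p(s)=(1-p^{-s})^{-1}$ and
$\zeta_\infty(s)=\pi^{-s/2}\Gamma(s/2)$. Let $\pi_v$ be an infinite-dimensional irreducible unitary
representation of $G_2$. Let $\phi$ be a $K_v$-finite unit vector and
$c(g)=\langle\pi_v(g)\phi,\phi\rangle$.

In the Cartan decomposition, $g\in G_n$ has diagonal entries $a_i^{\pm1}$ with
$|a_1|\ge\dots\ge|a_n|\ge1$. Put $\|g\|=\prod_i|a_i|$ if $v$ is finite, and
$\|g\|=\prod_i(|a_i|+|a_i|^{-1})$ if $v=\infty$. Haar measure has density $O(|a_1|^2)$ for $n=1$ and
$O(|a_1|^4|a_2|^2)$ for $n=2$. Hence $\|g\|^{-\sigma}$ is integrable on $G_n$ for $\sigma>2n$. The uniform
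bound of Oh \cite[Thm.\,1.1]{Oh}, applied to the two long positive roots, says that
\begin{equation}\label{eq:decay}
c(g)\ll_\varepsilon\|g\|^{-1+\varepsilon}\qquad\text{for all }\varepsilon>0.
\end{equation}

For $\Phi\in\Sch(M_{2n}(\Q_v))$ and $X\in\GL(2n,\Q_v)$ define
\[
\Omega_\Phi(X)=\int_{G_n}\Phi(g^{-1}X)\,\pi_v(g)\phi\,dg,\qquad
Q_n(\Phi,u)=\int_{G_n\backslash\GL(2n,\Q_v)}\|\Omega_\Phi(X)\|^2\,|\det X|^u\,d^\times X .
\]
The local zeta integral is
\[
Z_v(\Phi,s)=\int_{K^H_v}Q_2(\omega(k)\Phi,s+2)\,dk .
\]
For real $s$ its integrand is non-negative. Let $\Phi_n^0$ be the characteristic function of
$M_{2n}(\Z_p)$, or the Gaussian $e^{-\pi\tr X^tX}$ if $v=\infty$. We normalize $d^\times X$ by
$\int\Phi_n^0(X)|\det X|^ud^\times X=\prod_{i=0}^{2n-1}\zeta_v(u-i)$. The groups $K_v$, $C_v$ and $K_v^H$
have volume one in the finite case.

\begin{lemma}\label{lem:conv}
The integral $Q_n(\Phi,u)$ is finite for $u>2n-1$, and $Z_v(\Phi,s)$ is holomorphic for
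$\operatorname{Re}s>1$. Moreover,
\begin{equation}\label{eq:standard}
Q_n(\Phi_n^0,u)=\prod_{i=0}^{2n-1}\zeta_v(u-i)\cdot\int_{G_n}c(g)\,\|g\|^{-u}\,dg .
\end{equation}
\end{lemma}
\begin{proof}
Expanding the square gives, subject to absolute convergence,
\[
Q_n(\Phi,u)=\int_{G_n}c(g)F(g)\,dg,\qquad
F(g)=\int_{\GL(2n,\Q_v)}\Phi(g^{-1}X)\overline{\Phi(X)}\,|\det X|^u\,d^\times X .
\]
The translates of $\Phi$ under a maximal compact subgroup have a common majorant $\prod_i\beta(x_i)$,
where the $x_i$ are the rows of $X$ and $\beta$ decreases rapidly. So in estimating $F$ we may take $g$
diagonal. In the $n$ rows which $g^{-1}$ multiplies by an $a_i$, keep the factor coming from
$\Phi(g^{-1}X)$ and rescale the row. In the other rows keep the factor coming from $\Phi(X)$. This bounds
the integral of the absolute value by
\[
O(\|g\|^{-u})\int\prod_i\beta(x_i)\,|\det X|^u\,d^\times X ,
\]
which is finite for $u>2n-1$. Now \eqref{eq:decay} gives convergence. The bound is uniform over the compact
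set $\omega(K_v^H)\Phi$, so $Z_v$ is holomorphic. For $\Phi=\Phi_n^0$ and diagonal $g$, the product
$\Phi(g^{-1}X)\Phi(X)$ equals $\Phi(\delta X)$ for a diagonal matrix $\delta$ with $|\det\delta|=\|g\|$.
This proves \eqref{eq:standard}.
\end{proof}

Recall the classical formula \cite{Boe}, \cite[Part A, \S6]{GPSR} for the spherical function $c$ of an
unramified representation $\sigma$ of $G_n(\Q_p)$. Wherever the integral converges absolutely,
\begin{equation}\label{eq:spherical}
\int_{G_n}c(g)\,\|g\|^{-s-n}\,dg=\frac{L(\sigma,s)}{\zeta_p(s+n)\prod_{i=0}^{n-1}\zeta_p(2s+2i)},
\end{equation}
where $L(\sigma,s)$ is the standard factor of degree $2n+1$. If $p$ is odd, $\Phi_2^0$ is fixed by $K^H_p$.
So for spherical $\phi$, equations \eqref{eq:standard} and \eqref{eq:spherical} give
\begin{equation}\label{eq:unram}
Z_p(\Phi_2^0,s)=\frac{L(\pi_p,s)\,\zeta_p(s+1)\,\zeta_p(s)\,\zeta_p(s-1)}{\zeta_p(2s)\,\zeta_p(2s+2)} .
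\end{equation}

\begin{lemma}\label{lem:rank1}
If $\phi$ is fixed by $C_v$, then $Q_1(\Phi_1^0,s)\gg\zeta_v(s-1)$ for $1<s\le2$.
\end{lemma}
\begin{proof}
On $G_1$ the function $c$ is positive definite and bi-$C_v$-invariant. By \eqref{eq:decay} it lies in
$L^{2+\varepsilon}$ for all $\varepsilon>0$, so the cyclic representation it defines is tempered
\cite[Thm.\,1]{CHH}. By the Bochner--Godement theorem, $c=\int c_t\,d\mu(t)$ for a probability measure $\mu$
on $\R$. Here $c_t$ is the spherical function of the principal series induced from $|\cdot|^{it}$. For $s>1$,
\[
\int_{G_1}c_t(h)\,\|h\|^{-s}\,dh=\gamma_v(s)\,|\zeta_v(s-1+it)|^2 ,
\]
with $\gamma_v$ continuous and positive on $[1,2]$. For $v=p$ this is \eqref{eq:spherical}, with
$\gamma_p(s)=(1-p^{-s})(1+p^{1-s})$. For $v=\infty$ the left side is a positive multiple of
\[
\int_0^\infty\!\!\int_\R y^{(1+it)/2}\Bigl(\frac{x^2+(1+y)^2}{y}\Bigr)^{-s/2}\frac{dx\,dy}{y^2}
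=\frac{2^{2-s}\pi}{\Gamma(s/2)^2}\,\Bigl|\Gamma\Bigl(\frac{s-1+it}{2}\Bigr)\Bigr|^2,
\]
by two beta integrals. Since $\zeta_v$ has no zeros, these transforms are bounded below for $1<s\le2$ and $t$
in a compact set of positive $\mu$-measure. They are non-negative for all $t$, and the $c_t$ satisfy
\eqref{eq:decay} uniformly. Integrate against $\mu$ and use \eqref{eq:standard}.
\end{proof}

\begin{proposition}\label{prop:local}
There is a $\Phi$ with $Z_v(\Phi,s)\gg1$ for $1<s\le2$. If $\phi$ is fixed by $C_v$, there is a $\Phi$ with
$Z_v(\Phi,s)\gg\zeta_v(s-1)$ for $1<s\le2$.
\end{proposition}
\begin{proof}
Every Schwartz function can be written as $\Phi=\int_{K_v^H}\eta(k)\,\omega(k)\Phi'\,dk$ with $\Phi'$ Schwartz
and $\eta\in L^2(K_v^H)$. For finite $v$ take $\Phi'=\Phi$. For $v=\infty$ take $\Phi'=(1+\Delta)^m\Phi$, with
$\Delta$ the Laplacian of $K_v^H$ and $m$ large, and let $\eta$ be the fundamental solution of $(1+\Delta)^m$.
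By Cauchy--Schwarz, $Q_2(\Phi,s+2)\le\|\eta\|_2^2\,Z_v(\Phi',s)$. So it suffices to prove both bounds for
$Q_2(\Phi,s+2)$. For the first, take any $\Phi$ with $\Omega_\Phi(1)\ne0$.

For the second, we extend $\Phi_1^0$ from a transversal slice. Put $d(t)=\diag(1,t)$ and
\[
X(t,b,Y)=\begin{pmatrix}d(t)&b\\0&Y\end{pmatrix},\qquad t\in\Q_v^\times,\quad b,Y\in M_2(\Q_v).
\]
By Witt's theorem, a matrix whose first two columns have non-zero symplectic product has the form
$gX(t,b,Y)$ with $g\in G_2$. This expression is unique up to $(g,Y)\mapsto(gh^{-1},hY)$ with $h\in G_1$.
Choose $f\in C_c^\infty(G_2)$ with $\pi_v(f)\phi=\phi$, which is possible since $\phi$ is $K_v$-finite. Choose
$0\neq\alpha\in C_c^\infty(\Q_v^\times\times M_2(\Q_v))$. Define
\[
\Phi(gX(t,b,Y))=\alpha(t,b)\int_{G_1}f(h^{-1}g^{-1})\,\Phi_1^0(h^{-1}Y)\,dh ,
\]
and let $\Phi=0$ on all other matrices. This is well defined. On its support, $t$, $b$ and $gG_1$ stay in compact
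sets, and it is Schwartz in $Y$. Hence $\Phi$ is a Schwartz function. Integration over $G_2$ gives
\[
\Omega_\Phi(X(t,b,Y))=\alpha(t,b)\int_{G_1}\Phi_1^0(h^{-1}Y)\,\pi_v(h)\pi_v(f)\phi\,dh
=\alpha(t,b)\,\Omega_{\Phi_1^0}(Y).
\]

The map $X\mapsto B=X^tJX$ identifies $G_2\backslash\GL(4,\Q_v)$ with the invertible alternating matrices. The
invariant measure is a multiple of $|\Pf B|^{-3}dB$, and $\Pf B=\det X$. For $X=X(t,b,Y)$ and $y=\det Y$ we have
\[
B=\begin{pmatrix}tj&d(t)jb\\ \ast&(y+\det b)j\end{pmatrix},\qquad \Pf B=ty,\qquad dB=|t|^2\,dt\,db\,dy .
\]
Since $y$ is a coordinate on $G_1\backslash\GL(2,\Q_v)$, it follows that
\[
Q_2(\Phi,s+2)=\kappa\int|\alpha(t,b)|^2\,|t|^{s+1}\,dt\,db\ \cdot\ Q_1(\Phi_1^0,s)
\]
with a constant $\kappa>0$. Now apply Lemma~\ref{lem:rank1}.
\end{proof}

\section{Global genericity}
For a cusp form $\phi$ on $G(\A)$ and $\Phi\in\Sch(M_{4\times r}(\A))$, the theta lift to $\Or(r,r)$ is
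\[
\Theta(h)=\int_{[G]}\phi(g)\sum_{X\in M_{4\times r}(\Q)}(\omega(h)\Phi)(g^{-1}X)\,dg .
\]

\begin{lemma}\label{lem:theta}
Let $\phi$ be hypercuspidal. Then $\Theta=0$ for $r\le3$. For $r=4$ the function $\Theta$ is rapidly decreasing
on $[H]$, and
\begin{equation}\label{eq:theta}
\Theta(h)=\sum_{\gamma\in G(\Q)\backslash\GL(4,\Q)}\ \int_{G(\A)}\phi(g)\,(\omega(h)\Phi)(g^{-1}\gamma)\,dg .
\end{equation}
\end{lemma}
\begin{proof}
Split the sum into $G(\Q)$-orbits. The contribution of the orbit of $X$ factors through the integrals
$\int_{[G_X]}\phi(xg)\,dx$, where $G_X$ is the stabilizer. Suppose the span $V$ of the columns of $X$ is not
all of $\Q^4$. If $V\cap V^\perp$ contains some $w\neq0$, then $U_w$ is central in $G_X$, and these integrals
vanish. Otherwise $G_X=\Sp(V^\perp)$ is $G$ or a conjugate of $G_1$. Then $x\mapsto\phi(xg)$ is cuspidal on $G_X$
and has mean zero. So only matrices of rank four contribute. This proves \eqref{eq:theta} and the vanishing for
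$r\le3$.

By the tower property \cite{Ral}, the constant terms of $\Theta$ for $r=4$ are theta lifts of $\phi$ to the
groups $\Or(r,r)$ with $r\le3$. Thus $\Theta$ is cuspidal. It has uniform moderate growth, so it is rapidly
decreasing.
\end{proof}

\begin{proposition}\label{prop:order}
Let $\pi$ be an irreducible space of hypercuspidal forms on $G(\A)$. Let $S$ be a finite set containing $2$,
$\infty$ and the ramified places. Then
\[
\operatorname{ord}_{s=1}L^S(\pi,s)\ \ge\ 1-e(\pi).
\]
\end{proposition}
\begin{proof}
By strong approximation every $\pi_v$ is infinite-dimensional. Choose $\phi=\otimes\phi_v$ and
$\Phi=\otimes\Phi_v$ as follows. Outside $S$ take the spherical vector and $\Phi_2^0$. For $v\in S$ take a
$K_v$-finite unit vector, fixed by $C_v$ if possible, and take $\Phi_v$ from Prop.~\ref{prop:local}. Let
$\Theta$ be the lift to $H$.

Put $\lambda(n(b)m(a)k)=|\det a|$ for $k\in K^H$, and
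\[
E(h,s)=\sum_{\gamma\in P(\Q)\backslash H(\Q)}\lambda(\gamma h)^{s+1},\qquad
I(s)=\int_{[H]}|\Theta(h)|^2\,E(h,s)\,dh .
\]
The Eisenstein series converges for $\operatorname{Re}s>2$. Its continuation has at most a simple pole at $s=1$
\cite[Thm.\,1.0.1]{KR90}, where the parameter is our $s-\frac12$. Since $\Theta$ is rapidly decreasing, $I(s)$ is
meromorphic with at most a simple pole at $s=1$.

Let $s>2$ be real, so that all integrands below are non-negative. For $k\in K^H$ and $X\in\GL(4,\A)$ put
\[
\Omega_k(X)=\int_{G(\A)}(\omega(k)\Phi)(g^{-1}X)\,\pi(g)\phi\,dg .
\]
This is a function on $[G]$, and $\Omega_k(xX)(1)=\Omega_k(X)(x)$ for $x\in G(\A)$. Distinct cosets $\gamma$ in
\eqref{eq:theta} have distinct $\gamma^tJ\gamma$. So by \eqref{eq:weil}, the sum \eqref{eq:theta} is the Fourier
expansion of $\Theta$ along the unipotent radical of $P$. Parseval's identity gives
\[
\int|\Theta(n(b)m(a)k)|^2\,db=|\det a|^4\sum_{\gamma\in G(\Q)\backslash\GL(4,\Q)}|\Omega_k(\gamma a)(1)|^2 ,
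\]
where $b$ runs over the adelic alternating matrices modulo the rational ones. Unfolding $E$, we obtain up to a
positive constant
\begin{align*}
I(s)&=\int_{K^H}\int_{G(\Q)\backslash\GL(4,\A)}|\Omega_k(a)(1)|^2\,|\det a|^{4+(s+1)-3}\,d^\times a\,dk\\
&=\int_{K^H}\int_{G(\A)\backslash\GL(4,\A)}\|\Omega_k(X)\|^2\,|\det X|^{s+2}\,d^\times X\,dk
\ =\ \prod_vZ_v(\Phi_v,s).
\end{align*}
By \eqref{eq:unram} and Lemma~\ref{lem:conv}, we therefore have an identity of meromorphic functions on
$\operatorname{Re}s>1$:
\[
I(s)=\frac{\zeta^S(s+1)}{\zeta^S(2s)\,\zeta^S(2s+2)}\cdot L^S(\pi,s)\,\zeta^S(s)\,\zeta^S(s-1)
\prod_{v\in S}Z_v(\Phi_v,s).
\]

Let $s$ decrease to $1$. The first fraction has a non-zero limit, and $\zeta^S(s)\asymp(s-1)^{-1}$. Since
$\zeta(0)\neq0$, we have $|\zeta^S(s-1)|\asymp(s-1)^{|S|-1}$. By Prop.~\ref{prop:local}, the product over $S$ is
$\gg(s-1)^{e(\pi)-|S|}$. Hence
\[
(s-1)^{-1}\ \gg\ |I(s)|\ \gg\ |L^S(\pi,s)|\,(s-1)^{e(\pi)-2},
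\]
which is the assertion.
\end{proof}

A cuspidal representation $\Pi$ of $\GSp(4,\A)$, not CAP, is a \emph{weak endoscopic lift} if its spinor factors
are $L(\sigma_{1,p},s)L(\sigma_{2,p},s)$ for almost all $p$, where $\sigma_1,\sigma_2$ are cuspidal representations
of $\GL(2,\A)$ with equal central characters. If $\Pi_\infty$ is in the discrete series, put
$\Pi^W=\Pi_\infty^W\otimes\Pi_\fin$.

\begin{proposition}[Weissauer, Shahidi]\label{prop:W}
Let $\Pi$ be cuspidal and not CAP, with $\Pi_\infty$ in the discrete series.
\begin{enumerate}
\item[i)] For large $S$, the function $L^S(\Pi,s)$ is non-zero or has a pole at $s=1$.
\item[ii)] If $\Pi$ is not a weak endoscopic lift, then $\Pi$ and $\Pi^W$ have the same cuspidal multiplicity.
\end{enumerate}
\end{proposition}
\begin{proof}
By \cite[Thm.\,1]{We08}, $\Pi$ is weakly equivalent to a globally generic cuspidal representation. For such a
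representation, i) is Shahidi's non-vanishing theorem \cite[Thm.\,5.1]{Sha} for the Levi subgroup
$\GL(1)\times\Sp(4)$ of $\Sp(6)$. Assertion ii) is \cite[Prop.\,1.5]{We05}. It assumes a weakly equivalent
representation of multiplicity one, and the generic one qualifies by \cite{JS}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\Pi$ be a paramodular cuspidal representation of $\GSp(4,\A)$ with $\Pi_\infty$ in the discrete series.
Assume that it is neither CAP nor a weak endoscopic lift. Then $\Pi^W$ is cuspidal and each of its realizations is
globally generic. In particular, $\Pi_p$ is generic for every prime $p$.
\end{theorem}
\begin{proof}
By Prop.~\ref{prop:W}\,ii), $\Pi^W$ is cuspidal, and it is paramodular. Suppose some realization is not globally
generic. Lemma~\ref{lem:restrict} gives a hypercuspidal $\pi$ with $e(\pi)=0$ and $L^S(\pi,s)=L^S(\Pi,s)$. Then
$L^S(\Pi,1)=0$ by Prop.~\ref{prop:order}, contrary to Prop.~\ref{prop:W}\,i).
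\end{proof}

\subsection{Weak endoscopic lift}
Here the same count works without changing the archimedean component.

\begin{proposition}\label{prop:endo}
Let $\Pi$ be a paramodular weak endoscopic lift with $\Pi_\infty$ in the discrete series. Then each realization of
$\Pi$ is globally generic. In particular, $\Pi=\Pi^W$.
\end{proposition}
\begin{proof}
Let $\chi$ be the central character of the $\sigma_i$ divided by that of $\Pi$. Taking exterior squares of Satake
parameters gives
\[
\zeta^S(s)\,L^S(\Pi,s)=L^S(\chi,s)^2\,L^S(\sigma_1\times(\sigma_2^\vee\otimes\chi),s).
\]
The left side has a pole at $s=1$ by Prop.~\ref{prop:W}\,i). If $\chi\ne1$, this forces
$\sigma_2\cong\sigma_1\otimes\chi$. Then $\Pi$ has the Satake parameters of a representation induced from the Klingen
parabolic and is CAP, which is excluded. So $\chi=1$. Rankin--Selberg $L$-functions do not vanish at $s=1$
\cite{Sha}, hence $L^S(\Pi,s)$ has a pole there. A non-generic realization would give a hypercuspidal $\pi$ with
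$e(\pi)\le1$, contrary to Prop.~\ref{prop:order}.
\end{proof}

\section{Multiplicity one and strong multiplicity one}
To include CAP representations we recall their description.
\begin{enumerate}
\item[(a)] Those attached to the Borel or Klingen parabolic are theta lifts from $\GO(V)$, where $V$ is a quadratic
field with a multiple of its norm form \cite{So88}.
\item[(b)] The others are twists, by a character $\mu$, of Saito--Kurokawa lifts of cuspidal representations $\tau$ of
$\PGL(2,\A)$. They have multiplicity one, and the weak equivalence class determines $\tau$ and $\mu$
\cite{PS83,Gan}. Up to the twist, the component at $v$ is $\Pi^+(\tau_v)$ or $\Pi^-(\tau_v)$. The first is
non-tempered. The second is a theta lift from $\GO(D_v)$, where $D_v$ is the quaternion division algebra
\cite{Sch05,Gan}.
\end{enumerate}
For quadratic fields, the next lemma is a form of the observation in \cite[Lemma 5.1]{RW}.

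\begin{lemma}\label{lem:aniso}
Let $V$ be a ramified quadratic extension of $\Q_p$ or the quaternion division algebra, with a multiple $q$ of its
norm form. A theta lift from $\GO(V)$ to $\GSp(4,\Q_p)$ has no non-zero $C_p$-fixed vector.
\end{lemma}
\begin{proof}
The constituents of its restriction to $G(\Q_p)$ are quotients of Weil representations $\Sch(V^2)$, for various
multiples $q$. On $G_1$ such a representation is a multiple of $\Sch(V)$. Since $C_p$ is compact, it suffices to show
that a $C_p$-fixed $\Phi\in\Sch(V)$ is zero. Invariance under upper and lower unipotent matrices shows that $\Phi$ and
its Fourier transform are supported in the fractional ideal $\Lambda=\{x:q(x)\in\Z_p\}$. So $\Phi$ is periodic under
the dual lattice $\Lambda^\vee$, and $\Phi\ne0$ would force $\Lambda^\vee\subseteq\Lambda$. But
$\Lambda^\vee=\mathfrak d^{-1}\Lambda$, and the different $\mathfrak d$ of $V$ is a proper ideal.
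\end{proof}

Every quadratic field ramifies at some prime. So a paramodular CAP representation is of type (b), and up to the twist
its finite components are the $\Pi^+(\tau_p)$.

\begin{theorem}[Multiplicity one]
A paramodular cuspidal representation $\Pi$ of $\GSp(4,\A)$ with $\Pi_\infty$ in the discrete series has multiplicity
one in the cuspidal spectrum.
\end{theorem}
\begin{proof}
If $\Pi$ is CAP, use (b). Otherwise $\Pi$ has the same multiplicity as $\Pi^W$, by Prop.~\ref{prop:W}\,ii) or
Prop.~\ref{prop:endo}. Composition with the Whittaker coefficient maps the space of homomorphisms from $\Pi^W$ to the
cusp forms linearly into the space of Whittaker functionals on $\Pi^W$. This map is injective by
Theorem~\ref{thm:main} and Prop.~\ref{prop:endo}. Its target has dimension at most one by local uniqueness \cite{Shl}.
\end{proof}

\begin{theorem}[Strong multiplicity one]
Let $\Pi_1,\Pi_2$ be weakly equivalent paramodular cuspidal representations of $\GSp(4,\A)$. Suppose their archimedean
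components are discrete series representations of the same type, holomorphic or generic. Then $\Pi_1\cong\Pi_2$.
\end{theorem}
\begin{proof}
If they are not CAP, then $\Pi_1^W$ and $\Pi_2^W$ are globally generic. Weakly equivalent globally generic cuspidal
representations are isomorphic \cite[Thm.\,1.5]{So87}. So the finite parts and the archimedean packets agree, and the
type fixes the member of the packet. If they are CAP, they are of type (b) with the same $\tau$ and $\mu$. Up to the
twist, both have the components $\Pi^+(\tau_p)$ at all primes and the tempered component $\Pi^-(\tau_\infty)$ at infinity.
\end{proof}

\end{document}
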